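# Partial separation and the adjoint equation for boundary control of the pure Cahn–Hilliard equation with singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels derived first-order conditions for a boundary control problem for the three-dimensional nonviscous Cahn–Hilliard equation. Their adjoint equation contains two unidentified functionals in place of $f''(y)q$ and $f_\Gamma''(y_\Gamma)q_\Gamma$. These were later identified for potentials defined on the whole real line. We treat singular potentials under the original hypotheses. The optimality condition holds with an adjoint state that solves the classical adjoint system strongly, outside a compact null set that does not meet the spatial boundary. For the logarithmic potential this set is removable, and both functionals are completely identified. The main tool is a partial separation theorem: for this potential, the points at which the state ever touches a pure phase have zero capacity, and the contact times have zero $\tfrac14$-dimensional Hausdorff measure.

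## 1. The problem and earlier results

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with boundary $\Gamma$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$, and write $v_\Gamma$ for the trace of $v$. The state system is

$$
\begin{aligned}
&\partial_ty=\Delta w,\qquad w=-\Delta y+f'(y)&&\text{in }Q,\\
&\partial_nw=0,\qquad \partial_ty_\Gamma+\partial_ny-\Delta_\Gamma y_\Gamma+f_\Gamma'(y_\Gamma)=u&&\text{on }\Sigma,
\end{aligned}\tag{1}
$$

with $y(0)=y_0$. Throughout we make the assumptions of [1], omitting an inessential normalization of the potentials.

* **(H1)** $D=(r_-,r_+)$ with $-\infty\le r_-<0<r_+\le\infty$. The functions $f,f_\Gamma\in C^3(D)$ satisfy $f'',f_\Gamma''\ge-\lambda$ for some $\lambda>0$, and $|f'|\le C(1+|f_\Gamma'|)$. Both $f'$ and $f_\Gamma'$ tend to $\pm\infty$ at $r_\pm$.
* **(H2)** $y_0\in H^2(\Omega)$, $y_0|_\Gamma\in H^2(\Gamma)$, and $y_0(\overline\Omega)\subset D$.

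The main example is $f_{\log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-cr^2$.

Set $H=L^2(\Omega)$, $V=H^1(\Omega)$, $H_\Gamma=L^2(\Gamma)$, $V_\Gamma=H^1(\Gamma)$, and

$$
\mathcal V=\{v\in V:v_\Gamma\in V_\Gamma\},\qquad \mathcal V_0=\Big\{v\in\mathcal V:\int_\Omega v=0\Big\},
$$

$$
A(v,z)=\int_\Omega\nabla v\cdot\nabla z+\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma z_\Gamma .
$$

We abbreviate $L^2(0,T;V)$ to $L^2(V)$, and similarly for other spaces. Let $\mathcal U_R$ be the closed ball of radius $R$ in $H^1(H_\Gamma)\cap L^\infty(\Sigma)$.

We use the following well-posedness result ([2]; see [1, Theorem 2.1 and Corollary 3.2]). For $u\in\mathcal U_R$, problem (1) has a unique solution with

$$
\begin{gathered}
y\in H^1(V^*)\cap L^\infty(\mathcal V)\cap L^2(H^2(\Omega)),\qquad y_\Gamma\in H^1(H_\Gamma)\cap L^2(H^2(\Gamma)),\\
w\in L^2(V),\qquad f'(y)\in L^2(Q),\qquad f_\Gamma'(y_\Gamma)\in L^2(\Sigma),
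\end{gathered}
$$

and these norms are bounded on $\mathcal U_R$. For a.e. $t$ and all $v\in\mathcal V$,

$$
\int_\Omega wv=A(y,v)+\int_\Omega f'(y)v+\int_\Gamma\big(\partial_ty_\Gamma+f_\Gamma'(y_\Gamma)-u\big)v_\Gamma. \tag{2}
$$

Given $b_Q,b_\Sigma,b_0\ge0$, $z_Q\in L^2(Q)$ and $z_\Sigma\in L^2(\Sigma)$, we minimize

$$
j(u)=\frac{b_Q}2\|y-z_Q\|_{L^2(Q)}^2+\frac{b_\Sigma}2\|y_\Gamma-z_\Sigma\|_{L^2(\Sigma)}^2+\frac{b_0}2\|u\|_{L^2(\Sigma)}^2
$$

over a nonempty convex set $\mathcal U_{\rm ad}\subset\mathcal U_R$. This includes the set $\{u_{\min}\le u\le u_{\max},\ \|\partial_tu\|_{L^2(\Sigma)}\le M_0\}$ of [1], on which a minimizer exists.

Put $g=b_Q(y-z_Q)$ and $g_\Sigma=b_\Sigma(y_\Gamma-z_\Sigma)$. The formal adjoint system is

$$
\begin{aligned}
&q=-\Delta p,\qquad -\partial_tp-\Delta q+f''(y)q=g&&\text{in }Q,\\
&\partial_np=0,\qquad-\partial_tq_\Gamma+\partial_nq-\Delta_\Gamma q_\Gamma+f_\Gamma''(y_\Gamma)q_\Gamma=g_\Sigma&&\text{on }\Sigma,\\
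&p(T)=0,\qquad q_\Gamma(T)=0 .
\end{aligned}\tag{3}
$$

The expected condition at an optimal control $u$ is

$$
\int_\Sigma(q_\Gamma+b_0u)(\tilde u-u)\ge0\qquad\text{for all }\tilde u\in\mathcal U_{\rm ad}. \tag{4}
$$

**Known optimality conditions.** The viscous problem was treated in [3]. For (1), put $X=H^1(V^*)\cap L^2(V)$ and $X_\Gamma=H^1(V_\Gamma^*)\cap L^2(V_\Gamma)$. The main theorem of [1], Theorem 2.7, provides $\Lambda\in X^*$, $\Lambda_\Gamma\in X_\Gamma^*$ and $q\in L^\infty(V^*)\cap L^2(\mathcal V_0)$ with $q_\Gamma\in L^\infty(H_\Gamma)$, such that (4) holds and

$$
\int_0^T\!\big[\langle\partial_tv,\mathcal Nq\rangle+\langle\partial_tv_\Gamma,q_\Gamma\rangle+A(q,v)\big]+\langle\Lambda,v\rangle+\langle\Lambda_\Gamma,v_\Gamma\rangle=\int_Qgv+\int_\Sigma g_\Sigma v_\Gamma. \tag{5}
$$

Here $\mathcal N$ is the inverse of the Neumann operator $-\Delta$ on mean-zero elements. The test functions are those $v\in L^2(\mathcal V_0)$ for which $(v,v_\Gamma)\in X\times X_\Gamma$ vanishes at $t=0$.

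The authors note that they cannot identify $\Lambda$ and $\Lambda_\Gamma$ as products. This is a substantial loss, because every $q$ with the stated regularity satisfies (5) for suitable functionals. A weak adjoint formulation for a convective problem appears in [5]. Colli and Signori [4] obtained (3)–(4), with uniqueness and differentiability, for $f,f_\Gamma\in C^4(\mathbb R)$, $\Delta y_0\in V$ and $z_Q\in H^1(H)$. They also allow terminal costs, but explicitly exclude $f_{\log}$.

**Known separation results.** The difficulty is that $f''(y)$ may be unbounded. For the Cahn–Hilliard equation with various boundary conditions, strict separation of $y$ from $r_\pm$ is known for $f_{\log}$ in two dimensions [6, 9], and for sufficiently strong algebraic singularities in three dimensions [6, 7]. For $f_{\log}$ in three dimensions it is known for large times [8, 9] and for almost every time (see, e.g., [10]). To our knowledge, separation at all positive times remains open in this case; see the survey [11].

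## 2. New results

We shall see that $y$ is continuous on $\overline\Omega\times(0,T]$. Define the *contact set*

$$
K=\{(x,t)\in\overline\Omega\times(0,T]:y(x,t)\notin D\}.
$$

Let $E$ and $S$ be its projections onto space and time. Some statements use one of the following conditions, imposed at each finite endpoint $r_\pm$:

$$
\textbf{(L)}\quad\liminf_{r\to r_\pm}\frac{|f'(r)|}{\ln(1/|r-r_\pm|)}>0,\qquad\qquad
\textbf{(P)}\quad\liminf_{r\to r_\pm}|r-r_\pm|^{1/3}|f'(r)|>0.
$$

The potential $f_{\log}$ satisfies (L). Both conditions are vacuous if $D=\mathbb R$.

**Theorem 1 (partial separation).** *Assume (H1)–(H2), and let $u\in\mathcal U_R$.*

1. *The state is bounded and continuous on $\overline\Omega\times(0,T]$. There are $\delta>0$, $t_*\in(0,T)$ and a compact interval $D_0\subset D$, independent of $u$, such that $y(x,t)\in D_0$ whenever $\operatorname{dist}(x,\Gamma)\le\delta$ or $t\le t_*$. In particular, $K$ is a compact subset of $\Omega\times(t_*,T]$.*
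2. *The set $S$ has Hausdorff dimension at most $1/4$.*
3. *Under (L), $\mathcal H^{1/4}(S)=0$ and $E$ has zero $H^1$-capacity. In particular, $E$ has Hausdorff dimension at most $1$.*
4. *Under (P), $K=\emptyset$.*

Let $\mathcal T$ be the space of $v\in L^2(\mathcal V)$ such that $(v,v_\Gamma)$ belongs to $H^1(H\times H_\Gamma)$ and vanishes at $t=0$. For coefficients $a,a_\Sigma$, consider the identity

$$
\int_Qp\,\partial_tv+\int_\Sigma q_\Gamma\partial_tv_\Gamma+\int_0^TA(q,v)+\int_Qaqv+\int_\Sigma a_\Sigma q_\Gamma v_\Gamma=\int_Qgv+\int_\Sigma g_\Sigma v_\Gamma. \tag{6}
$$

**Definition.** An *adjoint state* for $u$ is a pair $(p,q)$ with the following properties:

* $-\Delta p=q$ and $\partial_np=0$.
* The quantity
$$
N(p,q)=\|p\|_{L^\infty(V)}+\|q_\Gamma\|_{L^\infty(H_\Gamma)}+\|q\|_{L^2(\mathcal V)}+\|(f''(y)+\lambda)^{1/2}q\|_{L^2(Q)}
$$
is finite.
* Identity (6) holds with $a=f''(y)$ and $a_\Sigma=f_\Gamma''(y_\Gamma)$ for all $v\in\mathcal T$ vanishing near $K$.

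**Theorem 2 (optimality system).** *Assume (H1)–(H2).*

1. *If $u$ is a local minimizer of $j$ on $\mathcal U_{\rm ad}$, with respect to any norm, then some adjoint state for $u$ satisfies (4).*

*In the remaining parts, $u\in\mathcal U_R$ is arbitrary and $(p,q)$ is any adjoint state for $u$.*

2. *For every $\chi\in C^\infty(\overline Q)$ vanishing near $K$,*
$$
\chi p\in H^1(H)\cap L^2(H^4(\Omega)),\qquad q_\Gamma\in H^1(H_\Gamma)\cap L^2(H^2(\Gamma)).
$$
*System (3) holds almost everywhere, with derivatives taken off $K$. Moreover, (5) holds with*
$$
\Lambda_\Gamma=f_\Gamma''(y_\Gamma)q_\Gamma\in L^2(\Sigma)
$$
*and a functional $\Lambda\in X^*$ satisfying*
$$
\langle\Lambda,v\rangle=\int_Qf''(y)\,q\,v\qquad\text{for all }v\in X\text{ vanishing near }K. \tag{7}
$$

3. *Under (L), the set $K$ is removable in two senses. First, the test functions in (7) are dense in $X$, so $f''(y)q$ determines $\Lambda$. Second, (6) holds for every $v\in\mathcal T$ with $f''(y)qv\in L^1(Q)$. This includes every $v\in\mathcal T$ with $|f''(y)|^{1/2}v\in L^2(Q)$.*

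4. *If $K=\emptyset$, in particular under (P), the adjoint state is unique, and*
$$
j(u+h)=j(u)+\int_\Sigma(q_\Gamma+b_0u)h+o(\|h\|_{L^2(\Sigma)})
$$
*as $h\to0$ in $L^2(\Sigma)$ with $u+h\in\mathcal U_R$.*

Parts 1 and 2 strengthen [1, Theorem 2.7] with no additional hypothesis. Part 3 completes the identification for the logarithmic potential. Theorem 1(2)–(3) sharpens separation at almost every time and appears to be new. Theorem 1(4) is a variant of the results for algebraic singularities in [6, 7].

We do not prove that $K=\emptyset$ for $f_{\log}$, nor that the adjoint state is unique when $K\ne\emptyset$.

## 3. Estimates for the state

Constants are uniform for $u\in\mathcal U_R$. Let

$$
\mathbb H=\{v^*\in V^*:\langle v^*,1\rangle=0\}\times H_\Gamma,\qquad \|(v^*,b)\|_{\mathbb H}^2=\|\nabla\mathcal Nv^*\|_H^2+\|b\|_{H_\Gamma}^2 .
$$

The map $v\mapsto(v,v_\Gamma)$ embeds $\mathcal V_0$ densely in $\mathbb H$, and $A$ is coercive on $\mathcal V_0$. For $v\in\mathcal V_0$ we have $\|v\|_H^2=\int_\Omega\nabla v\cdot\nabla\mathcal Nv$. Hence, for some $L>0$,

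$$
\|v\|_H^2\le\|\nabla v\|_H\|v\|_{\mathbb H},\qquad
\lambda\big(\|v\|_H^2+\|v_\Gamma\|_{H_\Gamma}^2\big)\le\tfrac12A(v,v)+L\|v\|_{\mathbb H}^2. \tag{8}
$$

We use two standard elliptic estimates [14, Ch. 2], valid for $v\in\mathcal V$ whenever the right-hand side is finite:

$$
\begin{aligned}
\|\partial_nv\|_{H_\Gamma}&\le C(\|\Delta v\|_H+\|v\|_{\mathcal V}),\\
\|v\|_{H^2(\Omega)}&\le C(\|\Delta v\|_H+\|\Delta_\Gamma v_\Gamma\|_{H_\Gamma}+\|v\|_{\mathcal V}).
\end{aligned}\tag{9}
$$

Extend $f$ and $f_\Gamma$ by their limits at finite endpoints and by $+\infty$ outside $\overline D$. Define

$$
\mathcal E(Y)=\tfrac12A(Y,Y)+\int_\Omega f(Y)+\int_\Gamma f_\Gamma(Y_\Gamma).
$$

When $f'(Y)\in H$ and $f_\Gamma'(Y_\Gamma)\in H_\Gamma$, put

$$
\mathcal E'(Y)v=A(Y,v)+\int_\Omega f'(Y)v+\int_\Gamma f_\Gamma'(Y_\Gamma)v_\Gamma.
$$

By (H1) and (8),

$$
\mathcal E(Y+v)\ge\mathcal E(Y)+\mathcal E'(Y)v+\tfrac14A(v,v)-\tfrac L2\|v\|_{\mathbb H}^2\qquad(v\in\mathcal V_0). \tag{10}
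$$

With $y'=(\partial_ty,\partial_ty_\Gamma)$ and $U=(0,u)$, the state equation gives

$$
\mathcal E'(y)v=(U-y',v)_{\mathbb H}\qquad(v\in\mathcal V_0,\ \text{a.e. }t). \tag{11}
$$

The functional $\Phi(v)=\mathcal E(y_0+v)+\frac L2\|v\|_{\mathbb H}^2$, set to $+\infty$ off $\mathcal V_0$, is convex and lower semicontinuous on $\mathbb H$. By (10) and (11), $U-y'+L(y-y_0)\in\partial\Phi(y-y_0)$. The chain rule for an $H^1$ curve with an $L^2$ subgradient [13, Lemme 3.3] therefore yields

$$
\mathcal E(y(t))-\mathcal E(y(s))=\int_s^t(U-y',y')_{\mathbb H}\qquad(0\le s\le t\le T). \tag{12}
$$

**Lemma 3.** *The states of two controls satisfy*

$$
\|y_1-y_2\|_{L^\infty(\mathbb H)\cap L^2(\mathcal V)}\le C\|u_1-u_2\|_{L^2(\Sigma)}. \tag{13}
$$

*For a.e. $t$,*

$$
\|y(t)-y_0\|_{\mathcal V}\le Ct^{1/4},\qquad\|y'(t)\|_{\mathbb H}+\|w(t)\|_V\le Ct^{-1/4}. \tag{14}
$$

*For each $\tau>0$, $y$ is bounded in $H^1(\tau,T;\mathcal V)$ and $w$ is bounded in $L^2(\tau,T;H^3(\Omega))$.*

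*Proof.* Test the difference of the two equations (11) with $z=y_1-y_2$. By (8) and Gronwall's lemma,

$$
\|z(t)\|_{\mathbb H}^2+\int_s^tA(z,z)\le C\|z(s)\|_{\mathbb H}^2+C\int_s^t\|u_1-u_2\|_{H_\Gamma}^2 .
$$

This proves (13). Apply the same estimate to $y(\cdot+h)-y$, divide by $h^2$, and let $h\to0$. For a.e. $s<t$ we get

$$
\|y'(t)\|_{\mathbb H}^2+\int_s^tA(\partial_ty,\partial_ty)\le C\big(1+\|y'(s)\|_{\mathbb H}^2\big). \tag{15}
$$

Now put $z=y(t)-y_0$ and $Z=A(z,z)+\int_0^t\|y'\|_{\mathbb H}^2$. Then $\|z\|_{\mathbb H}\le(tZ)^{1/2}$, and (8) gives $\|z\|_H\le t^{1/4}Z^{1/2}$. By (H2) and integration by parts,

$$
|\mathcal E'(y_0)z|\le C(\|z\|_H+\|z_\Gamma\|_{H_\Gamma}).
$$

Combine (12) for $s=0$ with (10) for $Y=y_0$. Since $\|z\|_{\mathbb H}$ and $\|U\|_{\mathbb H}$ are bounded, we find $Z\le Ct^{1/4}Z^{1/2}$, so $Z\le Ct^{1/2}$. This is the first bound in (14). Averaging (15) over $s\in(0,t)$ gives $\|y'(t)\|_{\mathbb H}\le Ct^{-1/4}$.

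We have $\|\nabla w\|_H\le\|y'\|_{\mathbb H}$. The mean of $w$ is estimated in the usual way (cf. [6]). The mean $m$ of $y_0$ lies in $D$, so $f'(r)(r-m)\ge c|f'(r)|-C$, and likewise for $f_\Gamma$. Testing (11) with $y-m$ gives

$$
\|f'(y)\|_{L^1(\Omega)}+\|f_\Gamma'(y_\Gamma)\|_{L^1(\Gamma)}\le C(1+\|y'\|_{\mathbb H}).
$$

Taking $v=1$ in (2) completes (14). The last assertion follows from (15) and elliptic regularity for $\Delta w=\partial_ty$, $\partial_nw=0$. ∎

### Proof of Theorem 1(1)

We prove the upper bounds. The lower bounds follow by considering $-y$.

*Step 1: separation on $\Gamma$.* For a.e. $t$, let $\psi\in H_0^1(\Omega)$ solve $-\Delta\psi=|w|$. Then $\psi\ge0$. By $W^{2,6}$ regularity and (14),

$$
|u|+|\partial_n\psi|\le C_1t^{-1/4}\quad\text{on }\Gamma .
$$

Choose successively:

* $k_0\in(\max y_0,r_+)$ with $f',f_\Gamma'\ge0$ on $[k_0,r_+)$;
* $t_1\in(0,T)$ with $k_1:=k_0+\frac43C_1t_1^{3/4}<r_+$;
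* $k_2\in[k_1,r_+)$ with $f_\Gamma'\ge C_1t_1^{-1/4}$ on $[k_2,r_+)$.

Let $k(t)=k_0+\frac43C_1t^{3/4}$ on $[0,t_1]$ and $k(t)=k_2$ on $(t_1,T]$. Test (2) with $e=(y-k-\psi)^+$, whose trace is $(y_\Gamma-k)^+$. We have $f'(y)e\ge0$ and

$$
\int_\Omega\nabla y\cdot\nabla e=\int_\Omega|\nabla e|^2+\int_\Omega|w|e+\int_\Gamma\partial_n\psi\,e_\Gamma .
$$

Hence, on each of the two time intervals,

$$
\frac12\frac d{dt}\|e_\Gamma\|_{H_\Gamma}^2+\int_\Gamma\big(k'+f_\Gamma'(y_\Gamma)-u+\partial_n\psi\big)e_\Gamma\le0 .
$$

The integrand is nonnegative. Since $e_\Gamma(0)=0$ and $k_2\ge k_1$, we conclude that $e_\Gamma\equiv0$. Thus $y_\Gamma\le k_2$.

*Step 2: small times.* Let $\zeta\in H_0^1(\Omega)$ solve $-\Delta\zeta=|w|\mathbf 1_{\{y>k_2\}}$. Testing (2) with $(y-k_2-\zeta)^+\in H_0^1(\Omega)$ gives $y\le k_2+\zeta$. By $H^2$ regularity, Chebyshev's inequality and (14),

$$
\|\zeta\|_\infty\le C\|w\|_{L^6}|\{y>k_2\}|^{1/3}\le C\|w\|_{L^6}\|y-y_0\|_{L^6}^2\le Ct^{1/4}.
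$$

So $y$ is bounded, and it stays in a compact subinterval of $D$ up to some time $t_*>0$.

*Step 3: continuity.* Put $\beta(r)=f'(r)-f'(k_2)+\lambda(r-k_2)$ for $r\ge k_2$, and $\beta(r)=0$ otherwise. The function $\min(\beta,n)$ is Lipschitz and nondecreasing. Test (2) with $\min(\beta(y),n)\in H_0^1(\Omega)$ and let $n\to\infty$. This gives

$$
\|\beta(y)\|_H\le\|w\|_H+\lambda\|(y-k_2)^+\|_H.
$$

Together with the corresponding estimate at $r_-$, it yields $\|f'(y)\|_H\le C(1+\|w\|_H)$.

Fix $\tau>0$. Then $f'(y)$ and $\Delta y$ are bounded in $L^\infty(\tau,T;H)$. The first estimate in (9) and the boundary equation bound $\Delta_\Gamma y_\Gamma$ in $L^\infty(\tau,T;H_\Gamma)$. The second estimate then bounds $y$ in $L^\infty(\tau,T;H^2(\Omega))$. Lemma 3, the embedding $H^2(\Omega)\subset C^{1/2}(\overline\Omega)$ and Agmon's inequality $\|v\|_\infty^2\le C\|v\|_V\|v\|_{H^2}$ now give

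$$
|y(x,t)-y(x',t')|\le C_\tau\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big)\qquad(t,t'\ge\tau). \tag{16}
$$

With $\tau=t_*$, this extends the separation from $\Gamma$ to a collar of uniform width. ∎

By (13), (16) and the Arzelà–Ascoli theorem, we also have for $u_n,u\in\mathcal U_R$ and every $\tau>0$:

$$
u_n\to u\text{ in }L^2(\Sigma)\quad\Longrightarrow\quad y_n\to y\text{ uniformly on }\overline\Omega\times[\tau,T]. \tag{17}
$$

Fix $\varphi\in C_c^\infty(\Omega)$, supported in the collar, with $\int_\Omega\varphi=1$. Poincaré's inequality gives

$$
\|v\|_V\le C\Big(\|\nabla v\|_H+\Big|\int_\Omega v\varphi\Big|\Big). \tag{18}
$$

## 4. The size of the contact set

Put $J=[t_*,T]$. The next lemma gives $w$ half a time derivative, in the Besov sense, without any upper bound on $f''$. It is in the spirit of Savaré's regularity results for evolution inequalities [12].

**Lemma 4.** *The formula $w(t)=-\Delta y(t)+f'(y(t))$ defines $w(t)$ for every $t\in J$. This representative is bounded in $V$ and continuous in $L^4(\Omega)$. For $0<h\le|J|$,*

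$$
\iint_{\{s,t\in J:\ |s-t|<h\}}\|w(s)-w(t)\|_V^2\,ds\,dt\le Ch^2. \tag{19}
$$

*Proof.* By continuity of $y$, weak compactness and Fatou's lemma, the bounds on $\|y(t)\|_{H^2}$ and $\|f'(y(t))\|_H$ hold for every $t\in J$. In particular, every time slice of $K$ is a null set. If $t_n\to t$, then $f'(y(t_n))\to f'(y(t))$ a.e., and hence weakly in $H$. So $w$ is weakly continuous in $H$. It is bounded in $V$ by (14), and the embedding $V\subset L^4(\Omega)$ is compact. This proves the continuity claim.

For a.e. $t\in J$, put $t_h=\min(t+h,T)$. Use (10) with $Y=y(t)$ and $v=y(t_h)-y(t)$, and insert (11) and (12). Since $y'\in L^\infty(J;\mathbb H)$, we obtain

$$
\int_t^{t_h}\big(y'(s)-y'(t),y'(s)\big)_{\mathbb H}\,ds\le Ch^2+C\int_t^{t_h}\|U(s)-U(t)\|_{\mathbb H}\,ds .
$$

Integrate over $t\in J$. The right-hand side contributes at most $Ch^2$, because $U'\in L^1(\mathbb H)$. On the left, use $2(a-b,a)=\|a-b\|^2+\|a\|^2-\|b\|^2$ and

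$$
\iint_{0<s-t<h}\big(\|y'(t)\|_{\mathbb H}^2-\|y'(s)\|_{\mathbb H}^2\big)
=\int_0^h\Big(\int_{t_*}^{t_*+\sigma}\|y'\|_{\mathbb H}^2-\int_{T-\sigma}^T\|y'\|_{\mathbb H}^2\Big)d\sigma\le Ch^2 .
$$

It follows that $\iint_{|s-t|<h}\|y'(s)-y'(t)\|_{\mathbb H}^2\le Ch^2$.

Now $\|\nabla(w(s)-w(t))\|_H\le\|y'(s)-y'(t)\|_{\mathbb H}$. Moreover,

$$
\int_\Omega w\varphi=\int_\Omega\nabla y\cdot\nabla\varphi+\int_\Omega f'(y)\varphi
$$

is bounded in $H^1(J)$, because $y\in D_0$ on the support of $\varphi$. So (18) gives (19). ∎

### Dyadic averages

Let $\mathcal D_n$ be the partition of $J$ into $2^n$ intervals of length $\ell_n=2^{-n}|J|$. For $I\in\mathcal D_n$, write $w_I$ and $y_I$ for time averages over $I$. For $n\ge1$, put $d_I=w_I-w_{\hat I}$, where $\hat I$ is the parent of $I$. Then

$$
\sum_{I\in\mathcal D_n}\|d_I\|_V^2\le C,\qquad
\max_{I\in\mathcal D_n}\|d_I\|_{L^4}\to0,\qquad
\varepsilon_n:=\ell_n\sum_{I\in\mathcal D_n}\|d_I\|_{H^3}^2\to0. \tag{20}
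$$

The first statement follows from (19) and

$$
\|d_I\|_V^2\le\frac1{2\ell_n^2}\int_I\int_{\hat I}\|w(s)-w(t)\|_V^2\,ds\,dt.
$$

The second follows from uniform continuity in $L^4(\Omega)$. The third holds because the piecewise constant averages converge to $w$ in $L^2(J;H^3(\Omega))$.

### Contact forces large averages

Consider the radial probability density

$$
\phi_\rho(x)=\frac3{2\pi\rho^2}\Big(\frac1{|x|}-\frac1\rho\Big)^+\in L^2(\mathbb R^3).
$$

Let $\langle v\rangle_\rho$ be the mean of $v$ over $\partial B_\rho(x_0)$. For $v\in H^2(B_\rho(x_0))$, Green's formula reads

$$
\big(\phi_\rho*(-\Delta v)\big)(x_0)=6\rho^{-2}\big(v(x_0)-\langle v\rangle_\rho\big). \tag{21}
$$

Suppose $y(x_0,t_0)=r_+$ with $t_0\in I\in\mathcal D_n$. Put $\rho_n=\ell_n^{1/8}$, and take $n$ so large that $\rho_n<\delta$. We have $y_I\le r_+$, while (16) gives $y_I(x_0)\ge r_+-C\rho_n^2$. So (21) yields

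$$
\big(\phi_{\rho_n}*(-\Delta y_I)\big)(x_0)\ge-C.
$$

Also $y\ge r_+-C\ell_n^{1/16}$ on $B_{\rho_n}(x_0)\times I$. Therefore

$$
(\phi_{\rho_n}*w_I)(x_0)\ge\inf\{f'(r):r_+-C\ell_n^{1/16}\le r<r_+\}-C .
$$

The endpoint $r_-$ is symmetric. Thus there are numbers $M_n\to\infty$ such that, for all large $n$,

$$
|(\phi_{\rho_n}*w_I)(x_0)|\ge M_n\qquad\text{whenever }(x_0,t_0)\in K,\ t_0\in I\in\mathcal D_n. \tag{22}
$$

Under (L), we may take $M_n=c_0n$ with $c_0>0$.

### Proof of Theorem 1(2)–(3)

*Contact times.* Suppose $\mathcal H^\alpha(S)>0$. Since $S$ is compact, Frostman's lemma [15, Theorem 8.8] provides a probability measure $\nu$ on $S$ with $\nu(I)\le C|I|^\alpha$ for all intervals $I$. The inequality $\|d\|_\infty\le C\|d\|_V^{3/4}\|d\|_{H^3}^{1/4}$, Hölder's inequality and (20) give

$$
\sum_{I\in\mathcal D_k}\|d_I\|_\infty^2\le C(\varepsilon_k/\ell_k)^{1/4}.
$$

By (22), $\|w_I\|_\infty\ge M_n$ for every $I\in\mathcal D_n$ that meets $S$. Telescoping and using the Cauchy–Schwarz inequality, we get

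$$
\begin{aligned}
M_n\le\sum_{I\in\mathcal D_n}\nu(I)\|w_I\|_\infty
&\le\|w_J\|_\infty+\sum_{k=1}^n\Big(\sum_{I\in\mathcal D_k}\nu(I)\|d_I\|_\infty^2\Big)^{1/2}\\
&\le C+C\sum_{k=1}^n\ell_k^{(\alpha-1/4)/2}\varepsilon_k^{1/8}.
\end{aligned}
$$

For $\alpha>1/4$ the right-hand side is bounded, which contradicts $M_n\to\infty$. For $\alpha=1/4$ it is $o(n)$, which is a contradiction under (L).

*Contact points.* Assume (L), and put $m_k=\max_{I\in\mathcal D_k}|d_I|\in V$. By (20),

$$
\|m_k\|_V^2\le\sum_{I\in\mathcal D_k}\|d_I\|_V^2\le C,\qquad
\|m_k\|_{L^4}^4\le\sum_{I\in\mathcal D_k}\|d_I\|_{L^4}^4\le C\max_{I\in\mathcal D_k}\|d_I\|_{L^4}^2\to0 .
$$

Choose $0\le\theta\in C_c^\infty(\Omega)$ equal to $1$ near $E$, and define

$$
F_n=\phi_{\rho_n}*\Big[\frac\theta n\Big(|w_J|+\sum_{k=1}^nm_k\Big)\Big].
$$

For large $n$, the function $F_n$ is nonnegative, continuous and compactly supported in $\Omega$. The sequence is bounded in $H_0^1(\Omega)$ and tends to zero in $H$. Hence $F_n\rightharpoonup0$ in $H_0^1(\Omega)$.

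For $I\in\mathcal D_n$ we have $|w_I|\le|w_J|+\sum_{k\le n}m_k$. So (22) gives $F_n\ge c_0$ on $E$ for all large $n$. By Mazur's lemma, finite convex combinations $\tilde F_n$ of these functions tend to zero strongly in $H_0^1(\Omega)$. The functions $\eta_n=(1-2\tilde F_n/c_0)^+$ then satisfy, along a subsequence,

$$
0\le\eta_n\le1,\quad\eta_n=0\text{ near }E,\quad\eta_n=1\text{ near }\Gamma,\quad\eta_n\to1\text{ in }V\text{ and a.e.} \tag{23}
$$

Thus $E$ has zero capacity. In $\mathbb R^3$ this implies Hausdorff dimension at most $1$ [16, §4.7]. ∎

### Proof of Theorem 1(4)

Suppose $y(x_0,t_0)=r_+$, and put $v=r_+-y(t_0)\ge0$. Then $v(x_0)=0$ and $\Delta v+f'(y(t_0))=w(t_0)$. By (P), $f'(y(t_0))\ge cv^{-1/3}$ a.e. near $x_0$. Hence (21) gives, as $\rho\to0$,

$$
6\rho^{-2}\langle v\rangle_\rho+c\,(\phi_\rho*v^{-1/3})(x_0)\le\|\phi_\rho\|_{L^{6/5}}\|w(t_0)\|_{L^6(B_\rho(x_0))}=o(\rho^{-1/2}).
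$$

The first term shows that $\langle v\rangle_\rho\le\rho^{3/2}$ for all small $\rho$. Since $\phi_\rho$ is radial, $(\phi_\rho*v)(x_0)\le\rho^{3/2}$. By Jensen's inequality, the second term is then at least $c\rho^{-1/2}$, a contradiction. The endpoint $r_-$ is symmetric. ∎

## 5. The linear backward problem

Let $a,a_\Sigma\ge-\lambda$ be bounded, and let $g\in L^2(Q)$ and $g_\Sigma\in L^2(\Sigma)$. Apply Lions' theorem [14, Ch. 3] in the triple $\mathcal V_0\subset\mathbb H\subset\mathcal V_0^*$. It gives a unique $q\in L^2(\mathcal V_0)\cap H^1(\mathcal V_0^*)$ with $q(T)=0$ and

$$
-\langle q',v\rangle+A(q,v)+\int_\Omega aqv+\int_\Gamma a_\Sigma q_\Gamma v_\Gamma=\int_\Omega gv+\int_\Gamma g_\Sigma v_\Gamma\qquad(v\in\mathcal V_0). \tag{24}
$$

Testing with $q$ and using (8) gives

$$
\|q\|_{L^\infty(\mathbb H)\cap L^2(\mathcal V)}^2+\int_Q(a+\lambda)q^2\le C\big(\|g\|_{L^2(Q)}^2+\|g_\Sigma\|_{L^2(\Sigma)}^2\big), \tag{25}
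$$

where $C$ does not depend on upper bounds for the coefficients.

Set $p=\mathcal Nq+\kappa(t)$, where

$$
|\Omega|\kappa(t)=-\int_\Gamma q_\Gamma(t)+\int_t^T\Big[\int_\Omega(g-aq)+\int_\Gamma(g_\Sigma-a_\Sigma q_\Gamma)\Big].
$$

Then (24) extends to all $v\in\mathcal V$ if its first term is read as $-\frac d{dt}\big(\int_\Omega pv+\int_\Gamma q_\Gamma v_\Gamma\big)$. Indeed, the choice of $\kappa$ is exactly the equation for $v=1$. Integration by parts and mollification in time give (6) for all $v\in\mathcal T$.

Conversely, let $(p,q)\in L^2(V)\times L^2(\mathcal V_0)$ satisfy $-\Delta p=q$, $\partial_np=0$ and (6) for all $v\in\mathcal T$. Mean-zero test functions give (24) with $q(T)=0$, and spatially constant ones determine $\kappa$. So $(p,q)$ is the pair just constructed.

**Lemma 5 (local regularity).** *Let $\chi\in C^\infty(\overline Q)$ equal $1$ near $\Gamma\times[0,T]$. Suppose that $a$ is bounded on $\operatorname{supp}\chi$ and that $a_\Sigma$ is bounded. Let $(p,q)\in L^2(V)\times L^2(\mathcal V_0)$ satisfy $-\Delta p=q$, $\partial_np=0$, and (6) for all test functions $\chi v$ with $v\in\mathcal T$. Then*

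$$
\chi p\in H^1(H)\cap L^2(H^4(\Omega)),\qquad q_\Gamma\in H^1(H_\Gamma)\cap L^2(H^2(\Gamma)),
$$

*and both functions vanish at $t=T$. Their norms are bounded in terms of $\chi$, the stated coefficient bounds, and the norms of $p,q,g,g_\Sigma$.*

*Proof.* Elliptic regularity gives $p\in L^2(H^3(\Omega))$. Put

$$
P=\chi p,\qquad b=2\nabla\chi\cdot\nabla p+p\Delta\chi,\qquad\tilde q=-\Delta P=\chi q-b .
$$

The function $b\in L^2(H^2(\Omega))$ vanishes near $\Sigma$. Thus $\partial_nP=0$, $\tilde q\in L^2(\mathcal V_0)$ and $\tilde q_\Gamma=q_\Gamma$. Inserting $\chi v$ in (6) shows that $(P,\tilde q)$ satisfies (6) for all $v\in\mathcal T$, with zero coefficients and data

$$
\begin{aligned}
G&=\chi(g-aq)-p\,\partial_t\chi-2\nabla\chi\cdot\nabla q-q\Delta\chi+\Delta b\in L^2(Q),\\
G_\Sigma&=g_\Sigma-a_\Sigma q_\Gamma\in L^2(\Sigma).
\end{aligned}
$$

Consider the linear map $(G,G_\Sigma)\mapsto\Delta\tilde q$ defined by (24) with zero coefficients. By the energy estimate, it is bounded from $L^2(V^*)\times L^2(\Sigma)$ to $L^2(H^{-1}(\Omega))$.

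If $G\in L^2(V)$, then $\int_\Omega Gv=\int_\Omega\nabla G\cdot\nabla\mathcal Nv$ on $\mathcal V_0$, so the right-hand side of (24) lies in $L^2(\mathbb H)$. Since $A$ is symmetric and independent of time, $\tilde q\in H^1(\mathbb H)$. In particular, $\partial_t\mathcal N\tilde q\in L^2(V)$. Interior test functions show that $\Delta\tilde q+\partial_t\mathcal N\tilde q+G$ is constant in space, and pairing with $\varphi$ bounds this constant in $L^2(0,T)$. The map is therefore also bounded from $L^2(V)\times L^2(\Sigma)$ to $L^2(V)$.

We have $[V,V^*]_{1/2}=H=[H^1(\Omega),H^{-1}(\Omega)]_{1/2}$ [14, Ch. 1, §12]. By interpolation, $\Delta\tilde q\in L^2(Q)$ for our data.

Test functions vanishing on $\Sigma$ now give $-\partial_tP=\Delta\tilde q+G\in L^2(Q)$ and $P(T)=0$. By (9), $\partial_n\tilde q\in L^2(\Sigma)$. What remains of (6) is the weak form of

$$
-\partial_tq_\Gamma-\Delta_\Gamma q_\Gamma=G_\Sigma-\partial_n\tilde q,\qquad q_\Gamma(T)=0 .
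$$

This heat equation gives the stated regularity of $q_\Gamma$. Finally, (9) gives $\tilde q\in L^2(H^2(\Omega))$, and hence $P\in L^2(H^4(\Omega))$. Each step comes with the corresponding norm bound. ∎

## 6. Proof of Theorem 2

Fix $u\in\mathcal U_R$, with state $y$ and data $g,g_\Sigma$ as in (3). We do not differentiate the control-to-state map. Instead we use adjoint equations with secant coefficients, a device familiar from proofs of Pontryagin's principle (cf. [17]), followed by a minimax argument.

**Lemma 6.** *There is a constant $C_0$ with the following property. If $u+h_n\in\mathcal U_R$ and $h_n\to0$ in $L^2(\Sigma)$, then there are a subsequence and an adjoint state $(p,q)$ for $u$ such that $N(p,q)\le C_0$ and*

$$
j(u+h_n)-j(u)=\int_\Sigma(q_\Gamma+b_0u)h_n+o(\|h_n\|_{L^2(\Sigma)}).
$$

The choice $h_n=0$ is allowed, and shows that adjoint states exist.

*Proof.* Let $y_n$ be the state of $u+h_n$, and put $z_n=y_n-y$. Define, almost everywhere,

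$$
a_n=\int_0^1f''(y+sz_n)\,ds,\qquad a_{\Sigma,n}=\int_0^1f_\Gamma''(y_\Gamma+sz_{n,\Gamma})\,ds .
$$

Both are at least $-\lambda$, and $a_nz_n=f'(y_n)-f'(y)\in L^2(Q)$. By dominated convergence we can choose $k_n\ge n$ such that $\tilde a_n=\min(a_n,k_n)$ satisfies

$$
\|(a_n-\tilde a_n)z_n\|_{L^2(Q)}\le\|h_n\|_{L^2(\Sigma)}^2 .
$$

Let $(p_n,q_n)$ be the pair of Section 5 with coefficients $\tilde a_n,a_{\Sigma,n}$ and data $g,g_\Sigma$. Test (24) with $z_n\in H^1(\mathbb H)\cap L^2(\mathcal V_0)$, and test the difference of the equations (11) with $q_n$. Since $z_n(0)=0$ and $q_n(T)=0$, we obtain

$$
\int_Qgz_n+\int_\Sigma g_\Sigma z_{n,\Gamma}=\int_\Sigma q_{n,\Gamma}h_n-\int_Q(a_n-\tilde a_n)z_nq_n .
$$

Expanding the quadratic cost and using (13) and (25) gives

$$
j(u+h_n)-j(u)=\int_\Sigma(q_{n,\Gamma}+b_0u)h_n+O(\|h_n\|_{L^2(\Sigma)}^2). \tag{26}
$$

By Theorem 1(1), $a_{\Sigma,n}$ is uniformly bounded, and so is $\tilde a_n$ in the collar. Hence

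$$
\int_\Omega p_n(t)\varphi=\int_t^T\!\!\int_\Omega\big[(g-\tilde a_nq_n)\varphi-\nabla q_n\cdot\nabla\varphi\big]
$$

is uniformly bounded. By (18) and (25), $p_n$ is bounded in $L^\infty(V)$. Lemma 5, with $\chi$ supported in the collar, bounds $q_{n,\Gamma}$ in $H^1(H_\Gamma)\cap L^2(H^2(\Gamma))$. None of these bounds depends on the sequence $(h_n)$. Along a subsequence,

$$
p_n\overset*\rightharpoonup p\text{ in }L^\infty(V),\qquad q_n\rightharpoonup q\text{ in }L^2(\mathcal V_0),\qquad q_{n,\Gamma}\to q_\Gamma\text{ in }L^2(\Sigma).
$$

Let $F\subset\overline Q\setminus K$ be compact. By Theorem 1(1) and (17), for large $n$ the values of $y$ and $y_n$ on $F$ lie in one compact subinterval of $D$. So $\tilde a_n\to f''(y)$ boundedly and a.e. on $F$. Likewise, $a_{\Sigma,n}\to f_\Gamma''(y_\Gamma)$ boundedly and a.e. We can therefore pass to the limit in (6) for every $v\in\mathcal T$ vanishing near $K$.

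Also $(\tilde a_n+\lambda)^{1/2}q_n\rightharpoonup(f''(y)+\lambda)^{1/2}q$ in $L^2(F)$. Since $K$ is a null set, (25) and an exhaustion of its complement give $N(p,q)\le C_0$. The expansion follows from (26) and the strong convergence of $q_{n,\Gamma}$. ∎

**Proof of part 1.** The adjoint states with $N\le C_0$ form a nonempty, bounded, convex subset $\mathcal A$ of $L^2(V)\times L^2(\mathcal V_0)$. It is closed, because the equations are linear and $N$ is lower semicontinuous. Hence it is weakly compact.

For $\tilde u\in\mathcal U_{\rm ad}$, apply Lemma 6 with $h_n=(\tilde u-u)/n$. Local minimality gives

$$
\max_{(p,q)\in\mathcal A}\int_\Sigma(q_\Gamma+b_0u)(\tilde u-u)\ge0 .
$$

The integral is affine in each of $(p,q)$ and $\tilde u$, and weakly continuous in $(p,q)$. Both sets are convex and $\mathcal A$ is weakly compact. Ky Fan's minimax theorem [18] therefore gives

$$
\max_{\mathcal A}\ \inf_{\mathcal U_{\rm ad}}\int_\Sigma(q_\Gamma+b_0u)(\tilde u-u)=\inf_{\mathcal U_{\rm ad}}\ \max_{\mathcal A}\int_\Sigma(q_\Gamma+b_0u)(\tilde u-u)\ge0 .
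$$

A maximizer on the left satisfies (4).

**Proof of part 2.** The set $K$ is compact and disjoint from $\Gamma\times[0,T]$. So Lemma 5 applies with cutoffs that vanish near $K$ and equal $1$ outside an arbitrarily small neighborhood of $K$. This gives the regularity and the terminal conditions. Integration by parts in (6) gives (3).

In particular, $p(0)\in H$ and $\partial_nq\in L^2(\Sigma)$ are well defined. Since $X\subset C([0,T];H)$, the formula

$$
\langle\Lambda,v\rangle=\int_Qgv-\int_0^T\langle\partial_tv,p\rangle-\int_\Omega p(0)v(0)-\int_Q\nabla q\cdot\nabla v+\int_\Sigma\partial_nq\,v_\Gamma
$$

defines an element of $X^*$.

If $v\in C^1([0,T];V)$ vanishes near $K$, then integration by parts and (3) give

$$
\langle\Lambda,v\rangle=\int_Q(g+\partial_tp+\Delta q)v=\int_Qf''(y)qv .
$$

Reflection and mollification in time extend this to (7).

For the test functions in (5), we have $v(0)=0$ and $\langle\partial_tv,p\rangle=\langle\partial_tv,\mathcal Nq\rangle$, since $v$ has mean zero. Test the boundary equation in (3) with $v_\Gamma$ and add the definition of $\Lambda$. The terms containing $\partial_nq$ cancel, and we obtain (5) with $\Lambda_\Gamma=f_\Gamma''(y_\Gamma)q_\Gamma$.

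**Proof of part 3.** Take the time-independent cutoffs $\eta_n$ from (23). For $v\in C^\infty(\overline Q)$, the function $\eta_nv$ vanishes near $K$ and tends to $v$ in $H^1(H)\cap L^2(V)$. Since $C^\infty(\overline Q)$ is dense in $X$, the density claim follows. Explicitly,

$$
\langle\Lambda,v\rangle=\lim_{n\to\infty}\int_Q\eta_nf''(y)\,q\,v\qquad\text{for all }v\in C^\infty(\overline Q).
$$

Now let $v\in\mathcal T$ with $f''(y)qv\in L^1(Q)$. Suppose first that $v$ is bounded. Then $\eta_nv\in\mathcal T$ vanishes near $K$, has the same trace as $v$, and tends to $v$ in $\mathcal T$. Insert it in (6) and pass to the limit, using dominated convergence in the term containing $f''(y)$.

For general $v$, apply this to the truncations $v_k=\max(-k,\min(v,k))$. They tend to $v$ in $\mathcal T$ and satisfy $|v_k|\le|v|$, so dominated convergence applies again. The last assertion follows from $|f''(y)|^{1/2}q\in L^2(Q)$ and the Cauchy–Schwarz inequality.

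**Proof of part 4.** If $K=\emptyset$, then $f''(y)$ is bounded and (6) holds on all of $\mathcal T$. The adjoint state is therefore unique, by Section 5. By Lemma 6, every admissible sequence $h_n\to0$ has a subsequence along which the expansion holds with this same $q$. This proves the expansion. ∎
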